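\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\c}{\mathfrak{c}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Phase transitions for congruence monoids by counting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L55, 11R04.}

\begin{abstract}
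We give a short proof of Bruce's classification of the KMS and ground
states on the C*-algebra of a congruence monoid acting on a ring of
algebraic integers. For $\beta\in[1,2]$, both the uniqueness of the
KMS$_\beta$ state and its type III$_1$ property follow from one
Liouville-type theorem, whose only analytic input is the classical count
of integral ideals in a ray class. The prime ideal theorem, $L$-functions,
adeles and groupoids are not used.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.25cm}

\section{Introduction}

Let $K$ be a number field and $R$ its ring of integers. The norm induces a
time evolution on the left regular C*-algebra of the $ax+b$-semigroup
$R\rtimes R^\times$. Its equilibrium states were classified by Cuntz,
Deninger, and Laca \cite{CDL}, after Laca and Raeburn \cite{LR} had treated
$\mathbb{N}\rtimes\mathbb{N}^\times$. Laca and Neshveyev \cite{LN11} found
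the type of the high temperature states of the latter system, and Neshveyev
\cite{Nes13} rederived the KMS classification of \cite{CDL} from a general
theorem on groupoids.

Bruce \cite{Bru1,Bru2} replaced $R^\times$ by the congruence monoid
$R_{\m,\Gamma}$ attached to a modulus $\m$ and a group of residues $\Gamma$.
His main theorem \cite[Theorem~3.2]{Bru2} says that
$C_\lambda^*(R\rtimes R_{\m,\Gamma})$ has no KMS$_\beta$ state for
$\beta<1$ and exactly one, of type III$_1$, for each $\beta\in[1,2]$. It
also parameterizes the KMS$_\beta$ states for $\beta>2$ and the ground
states in terms of a finite generalized class group $C$. The proof passes
to an adelic groupoid, applies the general results of \cite{Nes13,LLN19},
and then solves two separate ergodic problems. Uniqueness is obtained from a
projection formula of \cite{LLN09} and the behaviour of $L$-functions at
$1$. The type is obtained from the prime ideal theorem for ray classes and
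the asymptotic ranges of cocycles, following \cite{LagNes}. The other
computations of type III$_1$ that we know for systems of this kind also rest
on a prime number theorem; see \cite{BZ,Nes11,LN11}.

This paper gives a simpler proof of the whole of Bruce's theorem, which is
restated as Theorem~\ref{thm:main}. The main point is that uniqueness and
type are a single problem. A KMS$_\beta$ state gives a function $f$ on $C$,
and an element of the centre of the associated continuous core gives a
function $f$ on $C\times\RR$. In both cases inclusion--exclusion yields
\[
\prod_{\p\in F}\bigl(1-N(\p)^{-s}T_\p\bigr)f\geq 0,\qquad s=\beta-1,
\]
for all finite sets $F$ of primes, where $T_\p$ is translation by the class
and the logarithmic norm of $\p$. These inequalities persist when $s$ is
increased. If $s\leq1$, we may therefore replace $s$ by any $r>1$ and invert
the Euler product. This writes $f$ as an average over \emph{all integral
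ideals} with weights $N(\a)^{-r}$. As $r\downarrow1$, the count of ideals in
a class makes these averages, after smoothing, asymptotically translation
invariant. Hence $f$ is constant. This is Theorem~\ref{thm:liouville}. The
low temperature and ground states are read off from one system of matrix
units in the bidual.

Several ingredients are borrowed. Inclusion--exclusion inequalities for KMS
states and their inversion by Dirichlet series appear in \cite{ALN,LS}.
Varying the inverse temperature is a device used in
\cite{LN04,ALN,LLN09,Bru2}. Averaging along an Euler product is the basis of
Neshveyev's ergodicity proof \cite{Nes02}, and asymptotics of partial zeta
functions drive the uniqueness proof in \cite{CDL}. Deducing constancy from
asymptotic invariance is the usual route to Choquet--Deny theorems.
Lemma~\ref{lem:offdiag} is an operator form of the freeness argument in
\cite[Lemma~3.3]{Nes13}. Our treatment of parts (iii) and (iv) adapts the
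minimal projections and induced representations of \cite{LR,CDL} (see also
\cite{BLT}) and the Borel--Cantelli argument of \cite{Bru2}. What we believe
to be new is Theorem~\ref{thm:liouville} and its use to obtain the type,
together with uniqueness, without studying the distribution of primes.

No result from these papers is assumed. Apart from basic facts about KMS
states, amenability and nuclearity, we quote three theorems: Weber's count
of ideals \eqref{eq:weber}, Takesaki's characterization of type III$_1$, and
the uniqueness of the injective III$_1$ factor.

Section~\ref{sec:prelim} sets up the number theory and the C*-algebra.
Section~\ref{sec:equilibrium} states the theorem and proves everything
except the assertion about type, which is deduced in Section~\ref{sec:type}.

\section{Preliminaries}\label{sec:prelim}

We write $\one(\cdot)$ for the truth value, $1$ or $0$, of a statement.

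\subsection{Moduli and ideal classes}

Let $K$ have degree $d$. Fix a modulus $\m=\m_\infty\m_0$, consisting of a
set $\m_\infty$ of real embeddings and a non-zero ideal $\m_0$ of $R$, and
fix a subgroup $\Gamma$ of
$(R/\m)^*=\{\pm1\}^{\m_\infty}\times(R/\m_0)^*$. An element of $K^\times$
coprime to $\m_0$ has a residue in $(R/\m)^*$, given by its signs at
$\m_\infty$ and its reduction modulo $\m_0$. The elements with residue in
$\Gamma$ form a group $K_{\m,\Gamma}$. Put
\[
R_{\m,\Gamma}:=R\cap K_{\m,\Gamma},\qquad
R_{\m,\Gamma}^*:=R^*\cap K_{\m,\Gamma}.
\]
Let $\I_\m$ be the group of fractional ideals coprime to $\m_0$, let
$\I_\m^+$ be the monoid of integral ones, and let $N$ be the absolute norm.
A \emph{prime} will always mean a prime ideal in $\I_\m^+$. With $i(k):=kR$,
the group
\[
C:=\I_\m/i(K_{\m,\Gamma})
\]
is a quotient of the ray class group modulo $\m$, so it is finite. The class
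of $\a$ is denoted by $[\a]$.

Weber's theorem, a lattice point count, states that the number of integral
ideals of norm at most $x$ in a ray class is $\kappa_\m x+O(x^{1-1/d})$,
where $\kappa_\m>0$ is independent of the class
\cite[Chapter~VI, \S3, Theorem~3]{Lang}. Each $\k\in C$ is a union of the
same number of ray classes. So there is $\kappa>0$ such that, for all
$\k\in C$,
\begin{equation}\label{eq:weber}
n_\k(x):=|\{\a\in\k\cap\I_\m^+:N(\a)\leq x\}|=\kappa x+O(x^{1-1/d})
\qquad(x\geq1).
\end{equation}
It follows that $\zeta_\k(r):=\sum_{\a\in\k\cap\I_\m^+}N(\a)^{-r}$ converges
for $r>1$, and that
\[
\zeta(r):=\sum_{\k\in C}\zeta_\k(r)=\prod_\p(1-N(\p)^{-r})^{-1}
\longrightarrow\infty\quad\text{as }r\downarrow1.
\]
In particular, $\sum_\p N(\p)^{-1}=\infty$.

\begin{lemma}\label{lem:crt}
Given $\a\in\I_\m^+$ and a finite set $F$ of primes, there is
$a\in\a\cap R_{\m,\Gamma}$ with $v_\p(a)=v_\p(\a)$ for all $\p\in F$.
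\end{lemma}
\begin{proof}
Enlarge $F$ so that it is non-empty and contains the primes dividing $\a$.
The Chinese remainder theorem gives $a\in1+\m_0$ with the required
valuations. Adding a large rational integer from $\m_0\a\prod_{\p\in F}\p$
makes $a$ positive at every real embedding, and then its residue is trivial.
\end{proof}

\subsection{The C*-algebra}

The countable group $G:=K\rtimes K_{\m,\Gamma}$ acts on $K$ by
$(n,k)x=n+kx$. It is solvable, hence amenable. We put $N(n,k):=N(kR)$ and
note that
\[
P:=R\rtimes R_{\m,\Gamma}=\{g\in G:gR\subseteq R\}.
\]
Let $u$ be the left regular representation of $G$ on $\ell^2(G)$, with basis
$(\varepsilon_h)_{h\in G}$. For $X\subseteq K$, define a projection by
$E_X\varepsilon_h=\one(hR\subseteq X)\varepsilon_h$. Then
\begin{equation}\label{eq:relations}
E_XE_Y=E_{X\cap Y},\qquad u_gE_Xu_g^*=E_{gX},\qquad E_\emptyset=0.
\end{equation}
The range of $E_R$ is $\ell^2(P)$, and $A:=C_\lambda^*(R\rtimes
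R_{\m,\Gamma})$ is the C*-algebra generated by the operators
$\lambda_p:=u_pE_R$ for $p\in P$. Its unit is $E_R$.

By a \emph{coset} we mean a set $X=x+\a$ with $x\in R$ and $\a\in\I_\m^+$.
We write $N(X):=N(\a)$ and $[X]:=[\a]$, and let $\X_\k$ be the set of cosets
of class $\k$. The projection $E_X$ is the one denoted by
$E_{(x+\a)\times(\a\cap R_{\m,\Gamma})}$ in \cite{Bru2}. A non-empty
intersection of two cosets is a coset. If $X$ is a coset and
$gX\subseteq R$, then $gX$ is a coset with $N(gX)=N(g)N(X)$, and the cosets
arising in this way from $X$ are exactly those of class $[X]$. For such a
pair $(g,X)$ put
\[
v_{g,X}:=u_gE_X.
\]
This is a partial isometry from $E_X$ to $E_{gX}$, with adjoint
$v_{g^{-1},gX}$.

\begin{lemma}\label{lem:span}
The $v_{g,X}$ span a dense $*$-subalgebra of $A$, and $A$ is nuclear.
\end{lemma}
\begin{proof}
By \eqref{eq:relations}, their span is a $*$-algebra, and it contains
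$\lambda_p=v_{p,R}$. We show that it lies in $A$. For $p,q\in P$ and
$g=p^{-1}q$ we have $\lambda_p^*\lambda_q=u_gE_{R\cap g^{-1}R}$. Given
$\a\in\I_\m^+$, use Lemma~\ref{lem:crt} to choose
$a\in\a\cap R_{\m,\Gamma}$, and then $b\in a\a^{-1}\cap R_{\m,\Gamma}$ such
that $ba^{-1}\a$ is coprime to $\a$. Then $R\cap(a/b)R=\a$, so $E_\a$ is the
initial projection of $\lambda_{(0,a)}^*\lambda_{(0,b)}$. Conjugating by
$\lambda_{(x,1)}$ gives $E_{x+\a}\in A$. Now suppose that $g=(n,k)$ maps a
coset $X$ into $R$. Choose $c\in R_{\m,\Gamma}\cap k^{-1}R$. For $x\in X$ we
have $cn=c(n+kx)-ckx\in R$. So $p=(0,c)$ and $q=pg$ lie in $P$, and
$v_{g,X}=\lambda_p^*\lambda_qE_X\in A$.

The projections $E_{x+\a}$ with $x\in K$ and $\a\in\I_\m$ span a commutative
$G$-invariant algebra, with closure $D$, say. The closed span $\tilde A$ of
$u_GD$ is a quotient of $D\rtimes G$, and $A=E_R\tilde AE_R$. Since $G$ is
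amenable and nuclearity passes to quotients and corners \cite{BO}, $A$ is
nuclear.
\end{proof}

\begin{lemma}\label{lem:reps}
For each $\a\in\I_\m^+$ there is a $*$-homomorphism
$\pi_\a:A\to\mathcal{B}(\ell^2(G))$ with
$\pi_\a(v_{g,X})\varepsilon_h=\one(h\a\subseteq X)\varepsilon_{gh}$.
\end{lemma}
\begin{proof}
Enumerate the primes and choose $a_j\in\a\cap R_{\m,\Gamma}$ with the same
valuations as $\a$ at the first $j$ of them. Let $U_j$ be the unitary
$\varepsilon_h\mapsto\varepsilon_{h(0,a_j)}$. Then
$U_j^*v_{g,X}U_j\varepsilon_h=\one(h(a_jR)\subseteq X)\varepsilon_{gh}$.
For $h=(n,k)$ and $X=x+\b$, the condition $h(a_jR)\subseteq X$ says that
$n\in X$ and $a_jR\subseteq k^{-1}\b$. This involves only finitely many
valuations of $a_j$, so for large $j$ it is equivalent to $h\a\subseteq X$.
Thus $U_j^*yU_j$ converges strongly for every $y\in A$, and the limit
defines $\pi_\a$.
\end{proof}

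\section{Equilibrium states}\label{sec:equilibrium}

\subsection{The phase transition theorem}

The unitaries $\varepsilon_h\mapsto N(h)^{it}\varepsilon_h$ implement a time
evolution $\sigma$ on $A$ with $\sigma_t(v_{g,X})=N(g)^{it}v_{g,X}$. The KMS
and ground state conditions can be tested on these spanning elements. Thus,
for $\beta\neq0$, a state $\phi$ is a \emph{KMS$_\beta$ state} if and only
if
\begin{equation}\label{eq:kms}
\phi(v_{g,X}\,y)=N(g)^{-\beta}\phi(y\,v_{g,X})
\qquad\text{for all }(g,X)\text{ and }y\in A.
\end{equation}
The KMS$_0$ states are the invariant traces, which also satisfy
\eqref{eq:kms}. A state $\phi$ is a \emph{ground state} if the functions
$z\mapsto\phi(y\sigma_z(v_{g,X}))$ are bounded on the upper half-plane.

Let $\E$ be the conditional expectation onto the diagonal of $A$, so that
$\E(v_{g,X})=\one(g=1)E_X$. An integral ideal is \emph{norm-minimizing} if
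no integral ideal in its class has smaller norm. For $\k\in C$, let $k_\k$
be the number of norm-minimizing ideals in $\k$, fix one of them,
$\a_{\k,1}$, and put
\[
H_\k:=\a_{\k,1}\rtimes R_{\m,\Gamma}^*=\{g\in G:g\a_{\k,1}=\a_{\k,1}\}.
\]

\begin{theorem}[{Bruce \cite[Theorem~3.2]{Bru2}}]\label{thm:main}
For any $K$, $\m$ and $\Gamma$, the system $(A,\RR,\sigma)$ has the
following properties.
\begin{enumerate}[\upshape(i)]
\item If $\beta<1$, it has no KMS$_\beta$ state.
\item If $1\leq\beta\leq2$, it has exactly one KMS$_\beta$ state
$\phi_\beta$. This state satisfies $\phi_\beta=\phi_\beta\circ\E$ and
$\phi_\beta(E_X)=N(X)^{-\beta}$ for every coset $X$, and
$\pi_{\phi_\beta}(A)''$ is the injective factor of type III$_1$ with
separable predual.
\item If $2<\beta<\infty$, its simplex of KMS$_\beta$ states is affinely
homeomorphic to the simplex of tracial states of
$\bigoplus_{\k\in C}C^*(H_\k)$.
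\item Its set of ground states is affinely homeomorphic to the state space
of $\bigoplus_{\k\in C}M_{k_\k N(\a_{\k,1})}(C^*(H_\k))$.
\end{enumerate}
\end{theorem}

\subsection{First consequences of the KMS condition: part (i)}

Let $\phi$ be a KMS$_\beta$ state. By \eqref{eq:kms}, we have
$\phi(E_Xy)=\phi(yE_X)$ for all $y$, and
\begin{equation}\label{eq:scaling}
\phi(E_{gX})=N(g)^{-\beta}\phi(E_X).
\end{equation}
So $N(X)^\beta\phi(E_X)$ depends only on $[X]$. For $\a\in\I_\m^+$, put
\[
e_\a:=\sum_{x\in R/\a}E_{x+\a}.
\]
These are projections, and $e_\a e_\b=e_{\a\cap\b}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:crt}, there is $a\in R_{\m,\Gamma}$ with $N(aR)>1$. By
\eqref{eq:scaling}, $N(aR)^{1-\beta}=\phi(e_{aR})\leq1$. Hence
$\beta\geq1$.
\end{proof}

\subsection{The critical interval: existence and uniqueness in part (ii)}

Let $W:=C\times\RR$. We write this group additively, regard $\RR$ as a
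subgroup, and use the product of counting and Lebesgue measure. For
$\a\in\I_\m^+$, put $\theta(\a):=([\a],\log N(\a))$ and define $T_\a$ on
$L^\infty(W)$ by $(T_\a f)(w):=f(w+\theta(\a))$. For $s\geq0$ and a finite
set $F$ of primes, put
\[
\Delta_F^s:=\prod_{\p\in F}\bigl(1-N(\p)^{-s}T_\p\bigr).
\]
Call $f\in L^\infty(W)$ \emph{$s$-positive} if $\Delta_F^sf\geq0$ for every
finite $F$, including $F=\emptyset$. Sums and translates of $s$-positive
functions are $s$-positive. The following result is the heart of the paper.

\begin{theorem}\label{thm:liouville}
Let $0\leq s\leq1$. If $f$ and $m-f$ are both $s$-positive for some constant
$m$, then $f$ is constant.
\end{theorem}
\begin{proof}
Let $r>1$. Expanding the product of the operators
\[
1-N(\p)^{-r}T_\p=\bigl(1-N(\p)^{-s}T_\p\bigr)
+\bigl(N(\p)^{-s}-N(\p)^{-r}\bigr)T_\p
\]
expresses $\Delta_F^r$ as a combination of the operators $T_\a\Delta_{F'}^s$,
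$F'\subseteq F$, with non-negative coefficients. So $f$ and $m-f$ are
$r$-positive. As $F$ increases, $\Delta_F^r$ converges in norm to an
operator $\Delta^r$ with inverse $\sum_\a N(\a)^{-r}T_\a$, and
$\Delta^r1=\zeta(r)^{-1}$. Hence $f^{(r)}:=\Delta^rf$ satisfies
\begin{equation}\label{eq:potential}
0\leq f^{(r)}\leq\frac{m}{\zeta(r)},\qquad
f=\sum_{\a\in\I_\m^+}N(\a)^{-r}T_\a f^{(r)}.
\end{equation}

For $r\geq1$, put $S_rf(w):=\int_0^\infty e^{-rt}f(w+t)\,dt$. For $r>1$,
insert \eqref{eq:potential} and replace $t$ by $t-\log N(\a)$ in the term
indexed by $\a$. This gives
\[
S_rf(w)=\int_W b_r(w')f^{(r)}(w+w')\,dw',\qquad\text{where }\
b_r(\k,t):=e^{-rt}n_\k(e^t).
\]
Compare $b_r$ with $c_r(\k,t):=\kappa e^{-(r-1)t}\one(t\geq0)$. Both vanish
for $t<0$. By \eqref{eq:weber}, $|b_r-c_r|=O(e^{-t/d})$ for $t\geq0$,
uniformly in $r$. So $\|b_r-c_r\|_1\leq L$ for a constant $L$ independent of
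$r$. The function $c_r$ does not depend on $\k$ and has total variation
$2\kappa$ in $t$. Therefore, for $w_0=(\k_0,t_0)\in W$,
\[
\|b_r(\,\cdot-w_0)-b_r\|_1\leq2L+2\kappa|C||t_0|,
\]
and consequently
\[
|S_rf(w+w_0)-S_rf(w)|\leq\bigl(2L+2\kappa|C||t_0|\bigr)\frac{m}{\zeta(r)}.
\]
Let $r\downarrow1$. Then $\zeta(r)\to\infty$ and $S_rf\to S_1f$, so $S_1f$
is constant. Differentiating
$e^{-t}S_1f(\k,t)=\int_t^\infty e^{-t'}f(\k,t')\,dt'$ shows that $f$ equals
the same constant almost everywhere.
\end{proof}

\begin{remark}
The theorem fails for every $s>1$: take $f=\sum_\a N(\a)^{-s}T_\a f_0$ with
$0\leq f_0\leq1$ non-constant, and $m=\zeta(s)$. The threshold $s=1$
corresponds to the phase transition at $\beta=2$.
\end{remark}

\begin{lemma}\label{lem:existence}
For each $\beta\geq1$ there is a KMS$_\beta$ state $\phi_\beta$ with
$\phi_\beta(v_{g,X})=\one(g=1)N(X)^{-\beta}$.
\end{lemma}
\begin{proof}
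For a coset $Y=x+\a$, the vector $\varepsilon_{(x,1)}$ in the representation
$\pi_\a$ defines a state $\chi_Y$ with
$\chi_Y(v_{g,X})=\one(g=1)\one(Y\subseteq X)$. Let $\beta>1$, and let $F$ be
a finite set of primes. Summing over the cosets $Y$ of ideals whose prime
factors lie in $F$, we get a state
\[
\prod_{\p\in F}(1-N(\p)^{1-\beta})\sum_YN(Y)^{-\beta}\chi_Y.
\]
A coset $X$ of $\a$ contains $N(\c)$ cosets of $\a\c$. So this state takes
the value $N(X)^{-\beta}$ at $E_X$ once $F$ contains the prime factors of
$\a$. Letting $F$ increase gives $\phi_\beta$, and letting
$\beta\downarrow1$ gives $\phi_1$.

It suffices to check \eqref{eq:kms} for $y=v_{h,Y}$. Both sides vanish
unless $h=g^{-1}$. In that case the two products are $E_{gZ}$ and $E_Z$ with
$Z=X\cap g^{-1}Y$, and either $Z$ is empty or $N(gZ)=N(g)N(Z)$.
\end{proof}

For the rest of this subsection, fix $\beta\in[1,2]$ and any KMS$_\beta$
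state $\phi$. Put $\M:=\pi_\phi(A)''$ and omit $\pi_\phi$ from the notation.
The normal extension of $\phi$ to $\M$ is faithful
\cite[Corollary~5.3.9]{BR}, and \eqref{eq:kms} holds for all $y\in\M$ by
continuity.

\begin{lemma}\label{lem:offdiag}
Suppose that $\phi(E_X)=N(X)^{-\beta}$ for all cosets $X$, and that $z\in\M$
commutes with every $E_X$. Then $\phi(zv_{g,X})=0$ whenever $g\neq1$.
\end{lemma}
\begin{proof}
Write $g=(n,k)$ and $v=v_{g,X}$. For all but finitely many primes $\p$, the
map $g$ reduces to an affine map of the field $R/\p$ other than the
identity, which has at most one fixed point. For each such $\p$, choose
$N(\p)-1$ cosets $Y$ of $\p$ with $gY\cap Y=\emptyset$, and let $d_\p$ be
the sum of the corresponding projections $E_Y$. For these $Y$ we have
$E_YvE_Y=0$. So if $q$ commutes with $E_Y$, then
\[
\phi(zvqE_Y)=\phi(E_YzvqE_Y)=\phi(zE_YvE_Yq)=0.
\]
By induction, $\phi(zv)=\phi(zvq_F)$ for
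$q_F:=\prod_{\p\in F}(1-d_\p)$ and any finite set $F$ of such primes. The
Cauchy--Schwarz inequality and the Chinese remainder theorem now give
\[
|\phi(zv)|^2\leq\|z\|^2\phi(q_F)
=\|z\|^2\prod_{\p\in F}\bigl(1-(N(\p)-1)N(\p)^{-\beta}\bigr).
\]
Since $\beta\leq2$, we have $(N(\p)-1)N(\p)^{-\beta}\geq\frac12N(\p)^{-1}$.
So the product tends to $0$ as $F$ increases.
\end{proof}

Call $z\in L^\infty(\RR,\M)$ \emph{covariant} if, for every pair $(g,X)$,
\begin{equation}\label{eq:covariant}
z(t)\,v_{g,X}=v_{g,X}\,z(t+\log N(g))\qquad\text{for almost all }t.
\end{equation}
There are only countably many pairs, and we suppress null sets below. Taking
$g=1$ shows that $z(t)$ commutes with every $E_X$. Uniqueness uses only the
covariant function $z=1$; the general case will give the type.

\begin{proposition}\label{prop:rigidity}
We have $\phi=\phi_\beta$, and every covariant $z$ with $0\leq z\leq1$ is a
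constant scalar.
\end{proposition}
\begin{proof}
Let $z$ be covariant with $0\leq z\leq1$. For $v=v_{g,X}$ and
$\ell=\log N(g)$, conditions \eqref{eq:covariant} and \eqref{eq:kms} give
\[
\phi(z(t)E_{gX})=\phi(vz(t+\ell)v^*)=N(g)^{-\beta}\phi(z(t+\ell)E_X).
\]
Hence there is a well-defined function $f_z$ on $W$ with
\[
f_z([X],t+\log N(X))=N(X)^\beta\phi(z(t)E_X)\qquad\text{for all cosets }X.
\]
It is bounded because $C$ is finite. Put $s=\beta-1$. Summing over the
cosets of $\a$ gives $\phi(z(t)e_\a)=N(\a)^{-s}f_z(\theta(\a)+t)$. Since the
product of the $e_{\a\p}$ over distinct primes $\p$ is $e_{\a\prod\p}$, we
obtain
\[
N(\a)^{-s}(\Delta_F^sf_z)(\theta(\a)+t)
=\phi\Bigl(z(t)\,e_\a\prod_{\p\in F}(1-e_{\a\p})\Bigr)\geq0.
\]
Every class contains an integral ideal, so $f_z$ is $s$-positive.

First take $z=1$. Then $f_1$ depends only on the class, so the sum of its
translates by the elements of $C$ is a constant $m$. The function $m-f_1$ is
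the sum of the translates by the non-trivial elements, so it is
$s$-positive. By Theorem~\ref{thm:liouville}, $f_1$ is constant, and its
value is $\phi(E_R)=1$. Thus $\phi(E_X)=N(X)^{-\beta}$ for all $X$, and
Lemma~\ref{lem:offdiag} gives $\phi=\phi_\beta$.

For general $z$, the functions $f_z$ and $1-f_z=f_{1-z}$ are both
$s$-positive, so $f_z$ is a constant $c$. This says that
$\phi(z(t)E_X)=c\,\phi(E_X)$ for all $X$. Together with
Lemma~\ref{lem:offdiag}, it gives $\phi((z(t)-c)v_{g,X})=0$ for all $(g,X)$.
Hence $\phi((z(t)-c)^2)=0$, and $z(t)=c$ by faithfulness.
\end{proof}

Lemma~\ref{lem:existence} and Proposition~\ref{prop:rigidity} prove
Theorem~\ref{thm:main}(ii), apart from the identification of
$\pi_{\phi_\beta}(A)''$.

\subsection{Low temperature: part (iii)}

We now work in the bidual $A^{**}$, and we extend states and representations
of $A$ normally. For each coset $Y$, put
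\[
Q_Y:=E_Y-\bigvee_{Z\subsetneq Y}E_Z\in A^{**},
\]
where $Z$ runs over cosets. If $Y\not\subseteq X$, then $X\cap Y$ is empty
or a proper subcoset of $Y$. So $E_XQ_Y=\one(Y\subseteq X)Q_Y$, and it
follows that the $Q_Y$ are mutually orthogonal. If $gY\subseteq R$, then $g$
maps the subcosets of $Y$ bijectively onto those of $gY$. Thus
\[
w_{g,Y}:=v_{g,Y}Q_Y=Q_{gY}v_{g,Y},
\]
and we have
\begin{equation}\label{eq:units}
\begin{gathered}
v_{g,X}Q_Y=\one(Y\subseteq X)\,w_{g,Y},\\
w_{g,Z}w_{h,Y}=\one(Z=hY)\,w_{gh,Y},\qquad w_{g,Y}^*=w_{g^{-1},gY}.
\end{gathered}
\end{equation}
So the closed span $B$ of the $w_{g,Y}$ is a C*-algebra, and
$AB\subseteq B$.

Fix $\k\in C$ and write $\a=\a_{\k,1}$. The map $g\mapsto w_{g,\a}$ is a
unitary representation of $H_\k$ in $Q_\a BQ_\a$. Since $\pi_\a(Q_\a)$ is
the projection onto $\ell^2(H_\k)$, the map $\pi_\a$ carries it to the left
regular representation. As $H_\k$ is amenable, we may therefore identify
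$Q_\a BQ_\a$ with $C^*(H_\k)$. For each $Y\in\X_\k$, choose $h_Y\in G$ with
$h_Y\a=Y$, and put $s_Y:=w_{h_Y,\a}$. Then $s_Y^*s_Y=Q_\a$ and
$s_Ys_Y^*=Q_Y$, and $w_{g,Y}=s_{gY}\,w_{g',\a}\,s_Y^*$ with
$g'=h_{gY}^{-1}gh_Y\in H_\k$. Consequently
\begin{equation}\label{eq:B}
B\cong\bigoplus_{\k\in C}\mathcal{K}(\ell^2(\X_\k))\otimes C^*(H_\k),
\end{equation}
where $s_Yas_Z^*$ corresponds to the $(Y,Z)$ matrix unit tensored with $a$.

\begin{lemma}\label{lem:atomic}
Let $Q:=\sum_YQ_Y$.
\begin{enumerate}[\upshape(a)]
\item $Q$ is central in $A^{**}$, and $B$ is weak* dense in $QA^{**}$.
\item Restriction to $B$ is an affine bijection from the states $\phi$ of
$A$ with $\phi(Q)=1$ onto the states of $B$.
\item If $\phi$ is a state of $A$ with $\sum_X\phi(E_X)<\infty$, then
$\phi(Q)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:units} and its adjoint,
$v_{g,X}Q=\sum_{Y\subseteq X}w_{g,Y}=Qv_{g,X}$.

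(b) The finite partial sums of $Q$ lie in $B$, so the restriction is a
state, and it determines $\phi$ by (a). Conversely, let $\rho$ be the GNS
representation of a state of $B$. Since $AB\subseteq B$, there is a
representation $\tilde\rho$ of $A$ with $\tilde\rho(y)\rho(b)=\rho(yb)$. We
have $\tilde\rho(E_X)=\sum_{Y\subseteq X}\rho(Q_Y)$. Hence
$\tilde\rho(Q_Y)=\rho(Q_Y)$ and $\tilde\rho(w_{g,Y})=\rho(w_{g,Y})$. The
cyclic vector therefore defines the required state of $A$.

(c) For each $Y$ we have
$E_Y(1-Q)\leq\bigvee_{Z\subsetneq Y}E_Z(1-Q)$, and $Z\subsetneq Y$ implies
$N(Z)\geq2N(Y)$. Starting from $E_R=1$ and iterating $j$ times gives
$1-Q\leq\bigvee_{N(X)\geq2^j}E_X$. These projections commute, so
$1-\phi(Q)\leq\sum_{N(X)\geq2^j}\phi(E_X)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\beta>2$. Then $\sum_{Y\in\X_\k}N(Y)^{-\beta}=\zeta_\k(\beta-1)$ is
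finite. By \eqref{eq:scaling} and Lemma~\ref{lem:atomic}(c), every
KMS$_\beta$ state satisfies $\phi(Q)=1$.

For a state with $\phi(Q)=1$, condition \eqref{eq:kms} is equivalent to
\begin{equation}\label{eq:kmsB}
\phi(w_{g,Y}\,b)=N(g)^{-\beta}\phi(b\,w_{g,Y})
\qquad\text{for all }(g,Y)\text{ and }b\in B.
\end{equation}
Indeed, \eqref{eq:kms} extends to $y\in A^{**}$. It implies that the
centralizer of $\phi$ in $A^{**}$, which is weak* closed, contains every
$E_X$ and hence every $Q_Y$. This gives \eqref{eq:kmsB}. Conversely,
\eqref{eq:kmsB} extends to $b\in QA^{**}$ by Lemma~\ref{lem:atomic}(a), and
summing over $Y\subseteq X$ gives \eqref{eq:kms}.

Suppose that \eqref{eq:kmsB} holds. Since $N=1$ on $H_\k$, the restriction
of $\phi$ to $C^*(H_\k)$ is tracial. Moving $s_Y$ to the right gives
\[
\phi(s_Yas_Z^*)=\one(Y=Z)\,N(h_Y)^{-\beta}\phi(a)
\qquad(Y,Z\in\X_\k,\ a\in C^*(H_\k)).
\]
Thus there is a unique positive trace $\tau$ on $\bigoplus_\k C^*(H_\k)$
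such that
\begin{equation}\label{eq:gibbs}
\phi(y)=\sum_{\k\in C}\frac{1}{\zeta_\k(\beta-1)}
\sum_{Y\in\X_\k}N(Y)^{-\beta}\,\tau(s_Y^*ys_Y)
\end{equation}
for $y\in B$, and $\tau(1)=\phi(Q)=1$. Conversely, for any tracial state
$\tau$, formula \eqref{eq:gibbs} defines a state of $B$. It satisfies
\eqref{eq:kmsB}: take $w_{g,Y}=s_{gY}w_{g',\a}s_Y^*$ and $b=s_Yas_{gY}^*$,
and use $N(gY)=N(g)N(Y)$ and the trace property; for all other matrix units
$b$, both sides vanish.

By Lemma~\ref{lem:atomic}(b), $\tau\mapsto\phi$ is an affine bijection onto
the KMS$_\beta$ states of $A$. Formula \eqref{eq:gibbs} holds also for
$y\in A$, because $\phi(y)=\sum_Y\phi(Q_YyQ_Y)$ by centrality of the $Q_Y$
for $\phi$. The series converges uniformly in $\tau$, so the bijection is
weak* continuous. By compactness it is a homeomorphism.
\end{proof}

\subsection{Ground states: part (iv)}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
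Let $\X^0$ be the finite set of cosets of norm-minimizing ideals, and put
$Q^0:=\sum_{Y\in\X^0}Q_Y\in B$. A coset $X$ lies outside $\X^0$ if and only
if $gX\subseteq R$ for some $g$ with $N(g)<1$. In particular, if
$X\notin\X^0$, then no subcoset of $X$ lies in $\X^0$, so $E_XQ^0=0$.

We have $\phi(y\sigma_z(v_{g,X}))=N(g)^{iz}\phi(yv_{g,X})$. So $\phi$ is a
ground state if and only if $\phi(Av_{g,X})=0$ whenever $N(g)<1$. By the
Cauchy--Schwarz inequality, this is equivalent to
\begin{equation}\label{eq:ground}
\phi(E_X)=0\qquad\text{for all }X\notin\X^0.
\end{equation}
If \eqref{eq:ground} holds, then $\phi(Q)=1$ by Lemma~\ref{lem:atomic}(c),
and $\phi(Q^0)=1$ because $Q_Y\leq E_Y$. Conversely, $\phi(Q^0)=1$ implies
\eqref{eq:ground} by the first paragraph. By Lemma~\ref{lem:atomic}(b), the
map $\omega\mapsto\omega(Q^0\,\cdot\,Q^0)$ is therefore an affine bijection
from the states of $Q^0BQ^0$ onto the ground states. It is weak* continuous,
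hence a homeomorphism. Finally, $|\X^0\cap\X_\k|=k_\k N(\a_{\k,1})$, so
\eqref{eq:B} gives
\[
Q^0BQ^0\cong\bigoplus_{\k\in C}M_{k_\k N(\a_{\k,1})}(C^*(H_\k)).\qedhere
\]
\end{proof}

\section{Type III$_1$ factors}\label{sec:type}

We use two standard theorems. First, a factor with separable predual has
type III$_1$ if and only if its crossed product by the modular group of a
faithful normal state is a factor \cite[Chapter~XII, \S1]{Tak}. Second, up
to isomorphism there is only one injective factor of type III$_1$ with
separable predual \cite{Con,Haa}. The next result thus completes the proof
of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:type}
For $\beta\in[1,2]$, the algebra $\M=\pi_{\phi_\beta}(A)''$ is an injective
factor of type III$_1$ with separable predual.
\end{theorem}
\begin{proof}
Since $A$ is separable and nuclear, $\M$ acts on a separable Hilbert space
$\mathcal{H}$ and is injective. A central projection of $\M$, viewed as a
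constant function on $\RR$, is covariant. So $\M$ is a factor by
Proposition~\ref{prop:rigidity}.

The time evolution extends to $\M$, and the modular group of $\phi_\beta$ is
$t\mapsto\sigma_{-\beta t}$ \cite[Theorem~5.3.10]{BR}. It therefore suffices
to show that $\M\rtimes_\sigma\RR$ is a factor. This algebra acts on
$L^2(\RR,\mathcal{H})$. It is generated by the translations and by the
operators of multiplication by
$t\mapsto\sigma_{-t}(v_{g,X})=N(g)^{-it}v_{g,X}$. After a Fourier transform,
it is generated by $1\otimes L^\infty(\RR)$ and the operators
\[
(\hat v_{g,X}\xi)(t)=v_{g,X}\,\xi(t+\log N(g)).
\]
Let $z$ be a central projection. It commutes with $\M'\otimes1$ and with
$1\otimes L^\infty(\RR)$, so it lies in
$\M\mathbin{\bar\otimes}L^\infty(\RR)=L^\infty(\RR,\M)$. The relation
$z\hat v_{g,X}=\hat v_{g,X}z$ is precisely \eqref{eq:covariant}. By
Proposition~\ref{prop:rigidity}, $z$ is a scalar.
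\end{proof}

\end{document}
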